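# Whiskered Tori and Longulent States of the Galerkin-regularized Burgers-Hopf System

Claude

*Autonomous unpublished manuscript*

## Abstract

Whiskered Kolmogorov-Arnold-Moser (KAM) tori and longulent states are proved to exist for the Burgers-Hopf equation truncated to $K$ Fourier modes. For infinitely many $K$, whiskered tori of dimension about $0.6K$ have density one in the centre manifold of a stationary wave, and they persist under small dispersive perturbations. For every large $K$, this gives quasi-periodic solutions with at least a constant times $\sqrt K$ independent frequencies. The equation has no free parameter, and the resonance and twist conditions are settled $p$-adically. For every large $K$ there are also invariant sets of positive measure on which most solutions consist, for exponentially long times, of one travelling pulse and an equipartitioned background.

---

Let $X_K$ be the space of real $2\pi$-periodic functions with Fourier modes $0<|k|\le K$, and let $P$ be the projection onto it. The Galerkin-regularized Burgers-Hopf (GrBH) equation is

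$$u_t+\tfrac12\partial_xP(u^2)=0 .\tag{1}$$

Write $\langle\cdot\rangle$ for the spatial mean and $\|u\|^2=\langle u^2\rangle$. The flow preserves volume, the energy $\mathcal E=\|u\|^2/2$ and the Hamiltonian $\mathcal H=\langle u^3\rangle/6$, with $\partial_t\hat u_k=-ik\,\partial\mathcal H/\partial\hat u_{-k}$. Simulations show thermalization for typical data [1] and departures from it at large $\mathcal H$ [2].

Zhu [3, 4] gave travelling waves with a few occupied modes, and observed numerically "longulent" states, in which solitonic pulses ("longons") cross a disordered background. He conjectured whiskered tori of very high dimension that persist under perturbation, and proposed a two-frequency construction by on-torus invariants. We show below that this construction gives only travelling or stationary waves. We know of no earlier proof of quasi-periodic solutions of (1) with more than the two frequencies supplied by the integrable case $K=2$.

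Our main result provides high-dimensional whiskered tori. Put
$$\theta_*=\tfrac12-\big(\tfrac4{\sqrt5}-\tfrac74\big)^{1/2}=0.3028\ldots$$

**Theorem 1.** *Let $m\ge7$ be a power of $7$, $K=2m-1$ and $n=\lfloor\theta_*m\rfloor$.*

*(a) In the sphere $\mathcal E=1$, the circle of stationary waves $2\cos m(x+\psi)$ has a centre manifold of dimension $8n+1$. Invariant tori of dimension $4n+1$ fill a fraction of this manifold that tends to one near the circle. Each torus carries a linear flow with at least $4n$ rationally independent frequencies. It has $K-1-4n$ stable and equally many unstable directions.*

*(b) For any analytic translation-invariant $\mathcal G$ and small $|\delta|$, a family of these tori, of positive measure in the centre manifold, persists for $\mathcal H+\delta\mathcal G$. In particular, the truncated Korteweg-de Vries (GrKdV) equation, with $\mu u_{xxx}$ on the right of (1), has such tori for every $\mu$ at all large energies.*

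*(c) For every truncation $K\ge169$, of the above form or not, (1) has quasi-periodic solutions with more than $\sqrt K/12-4$ rationally independent frequencies.*

For instance, $K=97$ gives 57-dimensional tori with 40 stable and 40 unstable directions.

The second result concerns longulence itself. Let $\mathbb S$ be the sphere $\|u\|=1$ with uniform probability $\sigma$, and put $C(u)=\langle u^3\rangle$ and $c_K=\max_{\mathbb S}C$. For $0<\rho<1$, let $\sigma_\rho$ be $\sigma$ conditioned on $\mathcal A=\{C\ge\rho^3c_K\}$. This measure is invariant. Let $P_\Lambda$ project onto the modes with $|k|\in\Lambda$.

**Theorem 2.** *Given $\rho\in(0,1)$ and $\epsilon,R>0$, there are $\gamma,L>0$ such that the following holds for all large $K$ and any prescribed $\Lambda\subset\{1,\dots,K\}$. For initial data outside a set of $\sigma_\rho$-measure at most $e^{-\gamma K}$, and for every $|t|\le e^{\gamma K}$, there are $q\in\mathbb S$ and $\xi\in X_K$ with*

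$$\big\|u(t+t')-\rho\,q(\cdot-\tfrac12\rho c_Kt')-\xi\big\|\le\epsilon\qquad\text{for }|t'|\le RK^{-3/2}.\tag{2}$$

*The pulse has $\max q\ge\sqrt K$, and all but $\epsilon$ of $\|q\|^2$ lies in one interval of length $L/K$. The background satisfies*

$$\|\xi\|_\infty\le\epsilon\sqrt K,\qquad \big|\,\|P_\Lambda\xi\|^2-(1-\rho^2)|\Lambda|/K\,\big|\le\epsilon .\tag{3}$$

The pulse crosses its own width in a time of order $K^{-3/2}$. The background may hold any prescribed fraction $1-\rho^2$ of the energy. For nonlinear Schrödinger equations, the concentration of invariant measures on a soliton plus radiation was proved by Chatterjee [5] and by Forlano, Oh, Okamoto and Tolomeo [6]. We borrow that viewpoint.

***Travelling waves and Hamiltonian extrema*** — Let $\Delta_y(x)=(2K)^{-1/2}\sum_{0<|k|\le K}e^{ik(x-y)}$. Then $\Delta_y\in\mathbb S$ and $u(y)=\sqrt{2K}\langle u\Delta_y\rangle$, so $\|u\|_\infty\le\sqrt{2K}\|u\|$. We have

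$$\tfrac34(1-1/K)\sqrt{2K}=C(\Delta_0)\le c_K\le\sqrt{2K-2}.\tag{4}$$

The equality counts the $3K(K-1)$ ordered triples of wavenumbers with zero sum. The upper bound is the Cauchy-Schwarz inequality for $\sum\hat u_{-j-k}\hat u_j\hat u_k$, since a nonzero integer has at most $2K-2$ representations $j+k$.

**Proposition 3.** *For every $K\ge2$, each maximizer $Q$ of $C$ on $\mathbb S$ gives a travelling wave $Q(x-c_Kt/2)$ that occupies all $K$ modes. The set of maximizers is Lyapunov stable in $\mathbb S$.*

*Proof.* The Lagrange condition $PQ^2=c_KQ$ is the travelling-wave equation. Replacing each $\hat Q_k$ by its modulus gives another maximizer, so $c_K|\hat Q_k|=\sum_j|\hat Q_j||\hat Q_{k-j}|$. The occupied wavenumbers are therefore closed under nonzero sums and differences within $[-K,K]$. Hence they are the nonzero multiples of some $\ell$ in that range. If $\ell\ge2$, then $c_K^2\le c_{\lfloor K/\ell\rfloor}^2\le K-2$, contradicting the lower bound in (4). Stability follows from compactness and the conservation of $C$. ∎

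Near-maximizers resemble these waves, uniformly in $K$.

**Lemma 4.** *Let $q\in\mathbb S$ and $C(q)\ge(1-\eta)c_K$, with $0<\eta<1$. Then $\|Pq^2-c_Kq\|\le4\sqrt{\eta K}$. Given $\epsilon$, there is $L$ such that, for small $\eta$ and large $K$, $q$ has the two pulse properties of Theorem 2.*

*Proof.* Along unit-speed great circles, $|C''|\le9\sqrt{2K}$. The spherical gradient $3(Pq^2-C(q)q)$ therefore has squared norm at most $18\sqrt{2K}\,\eta c_K\le36\eta K$. This gives the first claim. The height bound follows from $\max q\ge C(q)$ and (4).

For localization we use a Brezis-Lieb splitting [7]. Take any sequence with $K\to\infty$ and $C(q)/c_K\to1$, translated so that each $q$ peaks at $0$. Regard the numbers $\sqrt{2K}\hat q_k$ as a step function on $2K$ equal cells of $[-1,1]$, with normalized Lebesgue measure. This function has norm one and mean $q(0)/\sqrt{2K}\ge3/4-o(1)$. Along a subsequence it converges weakly to some $f$ of norm $b\ge3/4$.

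Write $q=q_1+q_2$, where $q_1$ corresponds to the cell averages of $f$. Then $\|q_1\|\to b$ and $\|q_2\|^2\to1-b^2$. Weak convergence gives $q_2=o(\sqrt K)$ uniformly on $|x|\le L/K$, for each $L$. Moreover,
$$\lim_{L\to\infty}\limsup_{K\to\infty}\|q_11_{L/K<|x|\le\pi}\|=0 .$$
For smooth $f$ this holds because summation by parts gives $q_1=O(K^{-1/2}|x|^{-1})$. The general case follows by $L^2$ approximation.

Splitting the integral at $|x|=L/K$ now gives
$$C(q)-C(q_1)-C(q_2)=3\langle qq_1q_2\rangle=o(\sqrt K).$$
Thus $1\le b^3+(1-b^2)^{3/2}$, which forces $b=1$. So $\|q_2\|\to0$, and no sequence can violate the claimed localization. ∎

***Longons in a disordered background*** — We prove Theorem 2 using two standard facts about spheres [8].

- For a nonzero subspace $V$ of bounded dimension and fixed $b\in(0,1)$, the beta law of $\|P_Vu\|^2$ gives $\sigma(\|P_Vu\|\ge b)=(1-b^2)^Ke^{o(K)}$.
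- The direction $\zeta$ of $u-P_Vu$ is uniform and independent of $P_Vu$. By Lévy's inequality, a 2-Lipschitz function of $\zeta$ deviates from its mean by more than $\eta$ with probability at most $2e^{-c\eta^2K}$, where $c>0$ is absolute.

We also use

$$|C(u)-C(v)|\le3\|u-v\|_\infty\qquad(\|u\|,\|v\|\le1).\tag{5}$$

Fix a grid of $8K$ equally spaced points. By Bernstein's inequality, the supremum norm on $X_K$ is at most twice the maximum modulus on the grid.

First take $V=\mathbb RQ$, with $Q$ a maximizer. Lévy's inequality at the grid points gives $\|\zeta\|_\infty\le K^{1/4}$ with probability tending to one. For any fixed $\rho'>\rho$ and large $K$, (5) shows that this event and $\langle uQ\rangle\ge\rho'$ together imply $u\in\mathcal A$. Hence

$$\sigma(\mathcal A)\ge(1-\rho^2)^Ke^{-o(K)}.\tag{6}$$

Next fix small $0<\delta\le\eta$. Let $\mathcal V$ consist of the subspaces spanned by at most $\delta^{-2}$ kernels $\Delta_y$ with $y$ on the grid. Their number is polynomial in $K$.

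For every $u\in\mathbb S$ there is $V\in\mathcal V$ such that, with $v=P_Vu$ and $\xi=u-v$, we have $|\langle\xi\Delta_y\rangle|\le\delta$ on the grid. Indeed, adjoining a kernel that violates this bound increases $\|v\|^2$ by more than $\delta^2$. This is the energy-increment argument of [9]. Thus $\|\xi\|_\infty\le2\delta\sqrt{2K}$. For $u\in\mathcal A$ and $K\ge9$, (4) and (5) give

$$\|v\|^3c_K\ge C(v)\ge\rho_-^3c_K,\qquad\rho_-^3:=\rho^3-9\delta .\tag{7}$$

Call $u$ bad if some $V\in\mathcal V$ satisfies one of the following:

- $\|P_Vu\|\ge\rho+\eta$;
- $\|P_Vu\|\ge\rho_-$ and $\big|\|P_\Lambda\zeta\|^2-|\Lambda|/K\big|>2\eta$.

The mean of $\|P_\Lambda\zeta\|^2$ is $|\Lambda|/K+O(1/K)$. The bad set therefore has $\sigma$-measure at most
$$e^{o(K)}\Big[(1-(\rho+\eta)^2)^K+(1-\rho_-^2)^Ke^{-c\eta^2K}\Big].$$
Choose $\delta$ so small that $\rho_-\ge\rho-\eta$ and $(1-\rho_-^2)e^{-c\eta^2}<1-\rho^2$. By (6), the bad set has $\sigma_\rho$-measure at most $e^{-3\gamma K}$ for some $\gamma>0$.

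If $u\in\mathcal A$ is not bad, put $q=v/\|v\|$. Then $|\|v\|-\rho|\le\eta$, and (7) gives $C(q)\ge(1-O(\eta))c_K$. For small $\eta$ we obtain (3), and Lemma 4 gives the pulse properties.

To prove (2), let $\tilde q=q(\cdot-\rho c_Kt'/2)$. The function $\rho\tilde q+\xi$ solves (1) up to the residual
$$\tfrac12\partial_x\big[\rho^2(P\tilde q^2-c_K\tilde q)+P(2\rho\tilde q\xi+\xi^2)\big],$$
whose norm is $O(\sqrt\eta\,K^{3/2})$. The initial error is at most $\eta$, and the vector field has Lipschitz constant at most $3K^{3/2}$ on $\|u\|\le2$. Gronwall's inequality bounds the error by $O(\sqrt\eta)e^{3(R+1)}$ for $|t'|\le(R+1)K^{-3/2}$. This is below $\epsilon$ for small $\eta$.

Finally, $\sigma_\rho$ is invariant. Outside a set of measure $3K^{3/2}e^{-2\gamma K}\le e^{-\gamma K}$, the solution therefore avoids the bad set at all multiples of $K^{-3/2}$ in $|t|\le e^{\gamma K}$. Any other $t$ is handled by using the nearest such time and translating $q$. ∎

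***On-torus invariants and normal modes*** — Equation (18) of [3] seeks quasi-periodic orbits inside the critical set of
$$\mathcal H-\lambda_0\mathcal E-\tfrac12\lambda_\tau\|\partial_x^\tau u\|^2,\qquad\tau=1,2,\dots$$
An orbit in this set has $\hat u_k(t)=\hat u_k(0)e^{-i\varpi_kt}$ with $\varpi_k=\lambda_0k+\lambda_\tau k^{2\tau+1}$. If $\lambda_\tau=0$, it is a travelling wave. Otherwise (1) gives
$$\varpi_k\hat u_k(0)=\frac k2\sum_j\hat u_j(0)\hat u_{k-j}(0)\,e^{i(\varpi_k-\varpi_j-\varpi_{k-j})t}.$$
No frequency on the right vanishes, because $jk(k-j)\ne0$. Averaging in $t$ gives $\varpi_k\hat u_k(0)=0$, so the orbit is stationary. A different construction is therefore needed.

From now on $K=2m-1$, where $m>1$ is a power of a prime $p\ge7$ with $p\equiv\pm2\pmod5$. Near the stationary circle write
$$u(x)=2|\hat u_m|\cos m(x+\psi)+w(x+\psi),\qquad\hat w_{\pm m}=0 .$$
This is an $m$-fold covering. It is canonical, since
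$$\sum_{k>0}k^{-1}|\hat u_k|^2\,d\arg\hat u_k=\mathcal E\,d\psi+\sum_{k>0}k^{-1}|\hat w_k|^2\,d\arg\hat w_k .$$
The function $w$ has no modes $0,\pm2m$. At $\mathcal E=1$ its Hamiltonian is therefore

$$h=\sqrt{1-\mathcal E(w)}\,H_2+H_3=H_2+H_3-\tfrac12\mathcal E(w)H_2+O(\|w\|^6),\tag{8}$$

where $H_2=\langle w^2\cos mx\rangle$ and $H_3=\langle w^3\rangle/6$. The symplectic maps $\mathcal Rw=w(\cdot+2\pi/m)$ and $\mathcal Jw=-w(\cdot+\pi/m)$ satisfy

$$h\circ\mathcal R=h,\qquad h\circ\mathcal J=-h.\tag{9}$$

The linear equation splits into blocks $r=1,\dots,m-1$, with wavenumbers $r-2m,\ r-m,\ r,\ r+m$. Put $s=r/m-1/2$. In block $r$ the equation is $\dot w=-iDTw$, where
$$D=m\,\mathrm{diag}\big(s-\tfrac32,\,s-\tfrac12,\,s+\tfrac12,\,s+\tfrac32\big),$$
and $T$ is the $4\times4$ matrix with ones next to the diagonal and zeros elsewhere. The eigenvalues $\omega=m\nu$ of $DT$ solve

$$\nu^4-(3s^2+\tfrac54)\nu^2+(s^2-\tfrac14)(s^2-\tfrac94)=0.\tag{10}$$

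As a quadratic in $\nu^2$, this has discriminant $5s^4+\frac{35}2s^2-\frac{11}{16}$, which changes sign at the irrational value $|s|=\frac12-\theta_*$. The four roots are thus distinct and nonzero. They are all real if $\min(r,m-r)\le n=\lfloor\theta_*m\rfloor$, and all nonreal otherwise. The centre space has dimension $8n$, and the stable and unstable spaces each have dimension $K-1-4n$.

A *mode* $a$ consists of a block $r_a$ and a root $\nu_a$. Its *dual* $\bar a$ is $(m-r_a,-\nu_a)$, and its *twin* is $(r_a,-\nu_a)$. For $r_a<m/2$, normalize the eigenvector $e_a$ to have first entry one. Viewing it as a function of $x$, set $e_{\bar a}(x)=e_a(-x)$.

Write $w=\sum z_ae_a$. For real $\nu_a$, the coordinate $z_{\bar a}$ is the complex conjugate of $z_a$. The eigenvectors in a block are orthogonal for the bilinear forms $T$ and $D^{-1}$. Since $T$ is invertible, $\Theta_a:=e_a\cdot Te_a\ne0$. On the centre space,
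$$H_2=\sum_{r_a\le n}\Theta_a|z_a|^2,$$
and the signed actions are $I_a=\Theta_a|z_a|^2/\omega_a$. By (9), only monomials whose block numbers sum to a multiple of $m$ occur in $h$.

***Resonances*** — The frequencies and eigenvectors are algebraic, so algebraic relations among them can be tested after embedding $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_p$. Fix such an embedding. Since $m$ is a power of $p$ and $|s|<1/2$ as a real number, the block parameters satisfy

$$s\notin\mathbb Z_p,\qquad s\pm s'\in\mathbb Z_p\ \Longrightarrow\ s\pm s'=0.\tag{11}$$

Thus $1/s$ is $p$-adically small in every block.

Let $\phi,\phi'$ be the roots of $x^2=x+1$. As $5$ is not a square modulo $p$, they form a $\mathbb Z_p$-basis of $\mathcal O=\mathbb Z_p[\phi]$, and $\mathcal O/p\mathcal O$ is a field. The sign $\equiv$ will mean congruence modulo $p\mathcal O$.

Divide (10) by $s^4$. At $1/s=0$, the equation for $\nu/s$ becomes $\alpha^4-3\alpha^2+1=0$. Its roots are $\pm\phi,\pm\phi'$, and their differences are units. Each root satisfies $\alpha^2=1+\varsigma\alpha$ for a sign $\varsigma$. The numbers

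$$\alpha,\quad1+\alpha^2,\quad2\alpha^2-3,\quad2+\alpha^2,\quad2+5\varsigma\alpha\tag{12}$$

have norms $-1,\ 5,\ -5,\ 11,\ -11$, so they too are units. The formal implicit function theorem over $\mathcal O$ gives the roots of (10) as $p$-adically convergent series

$$\nu=\alpha s+\sum_{l\ge0}\beta_l(\alpha)s^{-2l-1},\qquad\beta_l\in\mathcal O,\qquad\beta_0=\frac{5(2+\alpha^2)}{8\alpha(2\alpha^2-3)}.\tag{13}$$

In particular, $\beta_0$ is a unit. Call $\alpha$ the *label* of the mode. Each block has one mode of each label. Duals have equal labels and opposite $s$, while twins have opposite labels and equal $s$.

**Lemma 5.** *Consider three or four modes, repetitions allowed, whose block numbers sum to a multiple of $m$.*

*(a) For three modes with a common label $\alpha$, $\sum\nu_j\equiv\alpha\sum s_j=\pm\alpha/2$. For any other three, $\sum\nu_j\notin\mathcal O$. In particular, no triad is resonant.*

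*(b) Four modes with $\sum\nu_j=0$ form either two dual pairs, or two twin pairs lying in blocks $r$ and $m-r$.*

*Proof.* By (13), $\sum\nu_j\equiv\sum\alpha_js_j$.

(a) Here $\sum s_j=\pm1/2$, which gives the first assertion. If $\alpha_1=\alpha_2\ne\alpha_3$, the sum differs from $(\alpha_3-\alpha_1)s_3\notin\mathcal O$ by an element of $\mathcal O$. If the labels are distinct, one of the families $\{\pm\phi\}$, $\{\pm\phi'\}$ contains exactly one of them. The corresponding coordinate of $\sum\alpha_js_j$ in the basis $\phi,\phi'$ is then $\pm s_j\notin\mathbb Z_p$.

(b) Here $\sum s_j\in\{0,\pm1\}$. Within each family, the sum of the $s_j$, signed according to their labels, lies in $p\mathbb Z_p$. By (11), neither family contains exactly one of the four modes. Three cases remain.

*Each family contains two modes.* By (11), each pair is dual or twin. A twin pair contributes $2s\notin\mathbb Z_p$ to $\sum s_j$, and a dual pair contributes zero. So both pairs are dual, or both are twin with opposite $s$.

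*All labels are $\pm\alpha$, and both signs occur.* Adding and subtracting the signed and unsigned sums shows that the $s_j$ of each label sum to an element of $\mathbb Z_p$. By (11), there are two dual pairs.

*All labels agree.* Then $\sum s_j\in p\mathbb Z_p$, so $\sum s_j=0$. Let $S_1,\dots,S_4$ be the elementary symmetric functions of $t_j=1/s_j\in p\mathbb Z_p$. We have $S_3=S_4\sum s_j=0$. An odd power sum is an integer polynomial in the $S_j$, and each of its monomials contains $S_1$ or $S_3$. Hence $\sum t_j^{2l+1}\in S_1p^{2l}\mathbb Z_p$, and (13) gives
$$0=\sum\nu_j\in S_1(\beta_0+p^2\mathcal O).$$
Thus $S_1=S_3=0$. The polynomial with roots $t_j$ is even, so the modes form two dual pairs. ∎

***The twist modulo a prime*** — By Lemma 5(a), there is a unique $\mathcal R$-invariant cubic $\chi$ with $\{\chi,H_2\}=H_3$. Uniqueness makes $\chi$ real and $\mathcal J$-invariant. Its time-one flow removes $H_3$ and leaves the quartic term
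$$Z=\tfrac12\{H_3,\chi\}-\tfrac12\mathcal EH_2,\qquad Z\circ\mathcal J=-Z.$$

For $r<m/2$, the map $\mathcal J$ exchanges twin coordinates in block $r$ and multiplies both by $-e^{i\pi r/m}$. In block $m-r$ it does the same with the inverse factor. The twin-pair monomials of Lemma 5(b) are therefore $\mathcal J$-invariant, so their coefficients in $Z$ vanish. (Rink [10] used discrete symmetries to exclude resonant terms in the Fermi-Pasta-Ulam chain.)

A second symplectic change removes the nonresonant quartic terms. On the centre space the Hamiltonian becomes

$$\sum_a\Theta_a|z_a|^2+\tfrac12\sum_{a,b}A_{ab}|z_a|^2|z_b|^2+O(|z|^5),\qquad r_a,r_b\le n.\tag{14}$$

To compute $A$, let $f_{ab}$ be the vector of the four Fourier coefficients of $e_a(x)e_b(x)$ in block $r_a+r_b$ modulo $m$. Set $f_{ab}=0$ if $r_a+r_b=m$. Up to cubic terms,
$$\dot w=-iD\Big(Tw+\tfrac12\sum f_{ab}z_az_b\Big).$$
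The vector field of $\chi$ removes the quadratic part, so it equals $-\frac12\sum G_{ab}f_{ab}z_az_b$, where $G_{ab}=(T-(\omega_a+\omega_b)D^{-1})^{-1}$. Consequently,
$$\tfrac12\{H_3,\chi\}=-\tfrac18\sum\langle f_{a'b'}\,G_{ab}f_{ab}\rangle\,z_az_bz_{a'}z_{b'} .$$

Since $f_{a\bar a}=0$, products of actions arise only from $\{a',b'\}=\{\bar a,\bar b\}$. Put $\Gamma_{ab}=f_{ab}\cdot G_{ab}f_{ab}$, understood as zero when $r_a+r_b=m$. Counting these terms and including $-\frac12\mathcal EH_2$ gives

$$-A_{ab}=(1-\tfrac12\delta_{ab})\Gamma_{ab}+\Gamma_{a\bar b}+\tfrac12\big(|e_a|^2\Theta_b+|e_b|^2\Theta_a\big).\tag{15}$$

Expand $f_{ab}$ in the vectors $Te_c$ of its block, and use $D^{-1}e_c=Te_c/\omega_c$. This yields

$$m\Gamma_{ab}=\sum_c\frac{(e_c\cdot f_{ab})^2}{\Theta_c}\,\frac{m\nu_c}{\nu_c-\nu_a-\nu_b}.\tag{16}$$

We now reduce modulo $p$. Reduction of a twist determinant modulo a prime was used for resonant Schrödinger equations by Procesi and Procesi [11]. Here the prime is tied to the truncation.

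For a mode of label $\alpha$, (13) and the first three rows of $DTe=\omega e$ give
$$e\equiv\pm v_\alpha,\qquad v_\alpha=(1,\alpha,\varsigma\alpha,\varsigma),\qquad\Theta\equiv2\alpha(1+\alpha^2),\qquad m\nu\equiv\alpha r .$$
Apply Lemma 5(a) to $a,b,\bar c$. Every term of (16) lies in $\mathcal O$, and it is $\equiv0$ unless $a,b,c$ share a label $\alpha$. In that case $\nu_c-\nu_a-\nu_b\equiv\frac\alpha2\operatorname{sgn}(m-r_a-r_b)$.

The convolution of $v_\alpha$ with itself is
$$\big(1,\ 2\alpha,\ \alpha^2+2\varsigma\alpha,\ 2\varsigma(1+\alpha^2),\ \alpha^2+2\varsigma\alpha,\ 2\alpha,\ 1\big).$$
Truncation keeps entries three to six if $r_a+r_b<m$, and entries two to five if $r_a+r_b>m$. In both cases the scalar product with $v_\alpha$ is $\pm3(2+5\varsigma\alpha)$. For modes with common label $\alpha$, we conclude that

$$m\Gamma_{ab}\equiv g_\alpha\,(r_a+r_b)\operatorname{sgn}(m-r_a-r_b),\qquad g_\alpha=\frac{9(2+5\varsigma\alpha)^2}{\alpha(1+\alpha^2)}.\tag{17}$$

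By (12), $g_\alpha$ is a unit. For $r_a,r_b\le n<m/2$, (17) gives
$$m\Gamma_{ab}\equiv g_\alpha(r_a+r_b),\qquad m\Gamma_{a\bar b}\equiv-g_\alpha|r_a-r_b| .$$
The last term of (15) lies in $\mathcal O$, so it vanishes modulo $p$ after multiplication by $m$. Grouping the modes by label, we obtain

$$-mA\equiv\bigoplus_\alpha g_\alpha M,\qquad M_{rr'}=2\min(r,r')-r\delta_{rr'}\quad(1\le r,r'\le n).\tag{18}$$

Taking successive differences of rows and of columns makes $M$ symmetric tridiagonal, with diagonal entries $3-2r$ and $(r,r+1)$ entries $r$. Its determinant $d_n$ therefore obeys
$$d_n=(3-2n)d_{n-1}-(n-1)^2d_{n-2},$$
which gives
$$d_0,\dots,d_7=1,\ 1,\ -2,\ 2,\ 8,\ -88,\ 592,\ -3344 .$$
None of these is divisible by $7$. Modulo $7$, the tridiagonal matrix splits after every seventh row and its entries repeat. Hence
$$d_n\equiv d_7^{\lfloor n/7\rfloor}\,d_{n\bmod7}\not\equiv0\pmod 7$$
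for every $n$. By (18),

$$\det A\ne0\quad\text{whenever $m\ge7$ is a power of }7.\tag{19}$$

***Whiskered tori, quasi-periodic orbits and persistence*** — We use the finitely differentiable KAM theorem [12] in the following form.

> Let $A'$ be an invertible symmetric $N\times N$ matrix, $B\subset\mathbb R^N$ a box, and $l$ sufficiently large. For the Hamiltonian $\omega\cdot J+\frac12J\cdot A'J+F(J,\vartheta)$, invariant Lagrangian tori with Diophantine linear flow fill a fraction of $B\times\mathbb T^N$ that tends to one as $\|F\|_{C^l}\to0$, uniformly in $\omega$. The tori have any prescribed finite smoothness if $l$ is large enough.

*Proof of Theorem 1.* (a) The origin has a symplectic centre manifold of any prescribed finite smoothness, which can be chosen $\mathcal R$-invariant [13]. The normalized vector field has no quadratic terms, so this manifold is a graph of size $O(|z|^3)$ over the centre space. Its symplectic form is constant up to $O(|z|^4)$, and a Darboux chart differs from $z$ by $O(|z|^5)$. The restricted Hamiltonian therefore still has the form (14).

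Substitute $I=\epsilon^2J$ and divide by $\epsilon^4$, which only rescales time. On boxes avoiding the coordinate hyperplanes, we obtain
$$\epsilon^{-2}\omega\cdot J+\tfrac12J\cdot A'J+O_{C^l}(\epsilon),\qquad A'_{ab}=\frac{\omega_a\omega_b}{\Theta_a\Theta_b}A_{ab}.$$
By (19), the KAM theorem applies. Diophantine $4n$-tori thus have density one at the origin of the centre manifold. This manifold is normally hyperbolic near the origin, so the tori have stable and unstable fibres of dimension $K-1-4n$ [14].

It remains to restore $\psi$. Its velocity is a smooth function of $w$. On each torus, the Diophantine condition lets us make this velocity constant by adding to $\psi$ a function of the angles. This gives a $(4n+1)$-torus with linear flow.

A deck transformation of the $m$-fold covering commutes with the flow, and the flow on the underlying $4n$-torus is minimal. The transformation therefore either maps the lifted torus to a disjoint one or acts on it by translation. The image in $X_K$ is again a torus with linear flow and at least $4n$ independent frequencies. The fibres lift as well, because differences of $\dot\psi$ decay exponentially along them.

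(b) A translation-invariant perturbation conserves $\mathcal E$ and respects $\mathcal R$. Since $\mathcal R$ fixes no nonzero $w$, the origin remains an equilibrium. The centre manifold and its Darboux chart depend continuously on $\delta$ in $C^l$. Fix a small $\epsilon$ above and then take $|\delta|$ small. The same KAM theorem applies, and normal hyperbolicity persists.

The choice $\mathcal G=\|u_x\|^2/2$ gives GrKdV. The substitution $u=\lambda v(x,\lambda t)$ replaces $\mu$ by $\mu/\lambda$, which is small at large energy.

(c) Let $m$ be the largest power of $7$ with $K_0:=2m-1\le\sqrt K$. Then $m\ge7$ and $m>\sqrt K/14$. The integer $\ell=\lfloor K/K_0\rfloor$ is at least $K_0$, so $\ell K_0\le K<\ell(K_0+1)$. Hence $u(\ell x,\ell t)$ solves (1) with truncation $K$ whenever $u$ solves it with truncation $K_0$. Part (a) supplies at least
$$4n>4\theta_*m-4>\sqrt K/12-4$$
independent frequencies. ∎

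The choice $p=7$ was used only to show that $p\nmid d_n$. Parts (a) and (b) therefore hold for every power $m>1$ of a prime $p\ge7$ with $p\equiv\pm2\pmod5$ and $p\nmid d_n$. The values listed above cover $K=25$, $33$ and $45$, for example.

In conclusion, the high-dimensional whiskered tori and the persistent coexistence of a longon with disorder, both proposed in [3], occur in GrBH. They are established here in different regions of phase space. The tori lie near $\mathcal H=0$, while the longulent states occupy sets of positive measure at large $\mathcal H$ and require no invariants beyond $\mathcal E$ and $\mathcal H$. Whether the simulated states with several colliding longons lie near invariant tori remains open, as does persistence under forcing and damping.
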